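\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\E}{\mathrm{E}\,}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Claim}{Claim}[section]
\newtheorem{Theorem}[Claim]{Theorem}
\newtheorem{Lemma}[Claim]{Lemma}
\newtheorem{Observation}[Claim]{Observation}
\newtheorem{prop}[Claim]{Proposition}

\begin{document}
\title{Rainbow Hamilton cycles in Dirac graphs: the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Dirac's theorem, an $n$-vertex graph of minimum degree at least $n/2$ has a Hamilton cycle. Coulson and Perarnau proved that if the edges are coloured and no colour is used more than $\mu n$ times, for a small constant $\mu$, then this cycle can be chosen to be rainbow. We show that for large $n$ one can take $\mu=1/8$, which is best possible. This proves a conjecture of Peng and Yan for large $n$, without their assumption that the colouring is proper. We also show that for minimum degree $\delta n$ with $1/2<\delta<1$ the threshold for $\mu$ is $(\delta+\sqrt{2\delta-1})/4$.
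\end{abstract}

\section{Introduction}
This paper concerns Hamilton cycles in edge-coloured graphs of large minimum degree. A subgraph is \textit{rainbow} if no colour is repeated on it. A colouring is \textit{globally $k$-bounded} if each colour class has at most $k$ edges, and \textit{proper} if each colour class is a matching. A \textit{Dirac graph} is an $n$-vertex graph of minimum degree at least $n/2$.

Hahn and Thomassen \cite{HT} asked whether a linear global bound forces a rainbow Hamilton cycle in $K_n$. Albert, Frieze and Reed \cite{AFR} showed that $n/64$ is enough. Coulson and Perarnau \cite{CP} extended this to all large Dirac graphs, with a bound $\mu n$ for a small unspecified constant $\mu$, and observed that $\mu$ cannot exceed $1/8$. Aigner-Horev, Hefetz and Person \cite{AHP} recently obtained an analogue for subgraphs of pseudorandom graphs, again with a small constant. Kathapurkar, Morris and Perarnau \cite{KMP} point out that optimising the constant in theorems of this kind appears to be very challenging.

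Results with sharp constants have needed either a restriction on the colours at each vertex, as in \cite{KKKO}, or a weaker conclusion, as in \cite{CCHMP}. For minimum degree conditions, the closest result is due to Peng and Yan \cite{PY}. They proved that a proper, globally $n/8$-bounded colouring of a graph with minimum degree $(1/2+\eps)n$ contains a Hamilton cycle with $n-o(n)$ colours. They conjectured that every proper, globally $n/8$-bounded colouring of a Dirac graph contains a rainbow Hamilton cycle. We prove this for large $n$ and for arbitrary colourings.

\begin{Theorem}\label{main}
For all sufficiently large $n$, every globally $n/8$-bounded colouring of a Dirac graph on $n$ vertices contains a rainbow Hamilton cycle.
\end{Theorem}

Thus the best constant in the theorem of Coulson and Perarnau is exactly $1/8$. We also find the threshold for larger minimum degrees. Write
$$\mu(\delta)=\frac{\delta+\sqrt{2\delta-1}}{4}.$$

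\begin{Theorem}\label{dense}
Let $1/2<\delta<1$ and $\mu<\mu(\delta)$. For all sufficiently large $n$, every globally $\mu n$-bounded colouring of an $n$-vertex graph with minimum degree at least $\delta n$ contains a rainbow Hamilton cycle. This is false for every $\mu>\mu(\delta)$.
\end{Theorem}

The same function governs the degree of regular spanning subgraphs and the number of edge-disjoint Hamilton cycles in such graphs, see \cite{Kat,CKO}.

Our starting point is the method of Benzing, Pokrovskiy and Sudakov \cite{BPS}, which builds on \cite{APS}. To find a long directed rainbow cycle, they reserve random colours to form an expander, find a rainbow path forest in the other colours, and glue it together with the expander. To embed trees, they first treat the part of high degree by a random process which keeps certain weights under control. We use both ideas.

The obstacle is that our colourings need not be proper. A vertex may see only four colours, so reserving random colours can isolate it, and the reserved colours need not form an expander. We therefore begin by distributing the large monochromatic stars among the vertices. Choosing such stars by a random matching with little dependence is an idea of Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP}, who used it to find almost spanning structures. We need a different matching, which misses no vertex and leaves enough freedom for an expander.

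In Section \ref{weighted} we prove a general result on weighted digraphs. In Section \ref{dirac} we deduce Theorem \ref{main} and the first part of Theorem \ref{dense}. Both sections open with an outline. Section \ref{conc} contains the constructions showing sharpness.

\subsection*{Notation}
For a weighting $w$ of the edges of a digraph, $w(S,T)$ is the total weight of the edges from $S$ to $T$. The weight of a colour is the total weight of its edges. We call $w$ \textit{doubly stochastic} if the out-edges of every vertex, and also its in-edges, have total weight $1$. We put
$$w^{(3)}(r,c)=\sum_{r',c'}w(rc')\,w(r'c')\,w(r'c).$$
In a graph, $e(S,T)$ counts the ordered pairs in $S\times T$ which are edges. We write $z_+=\max(z,0)$, and $a\lesssim b$ if $a\le(\log n)^{O(1)}b$. Concentration estimates below fail with probability $n^{-\omega(1)}$, and we take union bounds over polynomially many of them without comment.

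\section{Rainbow Cycles in Weighted Digraphs}\label{weighted}
Fix $\eps>0$ and a weighting $w$. A pair $(R,C)$ of non-empty vertex sets is \textit{linked} if the edges of positive weight starting in $R$ are precisely those ending in $C$, and $w^{(3)}(r,c)\ge\eps/n$ for all $r\in R$, $c\in C$.

\begin{Theorem}\label{engine}
Let $\eps>0$ and let $n$ be sufficiently large. Let $D$ be an edge-coloured digraph on at most $n$ vertices, with a doubly stochastic weighting $0\le w\le 1/(\eps n)$. Suppose that every colour has at most $n$ edges and weight at most $1-\eps$.
\begin{enumerate}[(i)]
\item If $V(D)$ is partitioned into one or two sets $V_a$ with each $(V_a,V_a)$ linked, then $D$ has a rainbow subgraph consisting of a spanning directed cycle on each $V_a$.
\item If $V(D)$ is partitioned into $V_1,V_2,V_3$ with $(V_1,V_2)$ and $(V_2\cup V_3,V_1\cup V_3)$ linked, then $D$ has a rainbow directed Hamilton cycle. Here $V_3$ may be empty.
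\end{enumerate}
\end{Theorem}

The proof has five steps. We first pass to a sequence of small bipartite blocks, in each of which a colour is a union of a few stars. Next we distribute the heavy stars. We then reserve some of the remaining colours and show that we obtain an expander in every block. Choosing perfect matchings block by block gives a spanning rainbow path forest. Finally we use the expander to close it up.

In this section implicit constants may depend on $\eps$, which we assume is small. We set
$$m=n^{0.45},\qquad t=\lceil n^{0.55}\rceil,\qquad K=n^{0.001},\qquad \rho=K^{-1/5},\qquad \kappa=K^{-1/20}.$$

\subsection{Tools}
\begin{Theorem}[McDiarmid \cite{McD}; Freedman \cite{Fre}]\label{conc-ineq}
If $\Phi$ is a function of independent random variables and changing the $j$-th alters $\Phi$ by at most $c_j$, then $\Pr[|\Phi-\E\Phi|\ge\lambda]\le2\exp(-2\lambda^2/\sum c_j^2)$. If a martingale $(S_i)$ has increments of absolute value at most $b$ and conditional variances summing to at most $V$, then $\Pr[\max_i|S_i-S_0|\ge\lambda]\le2\exp(-\lambda^2/(2V+2b\lambda))$.
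\end{Theorem}

The next statement is a special case of Hoffman's circulation theorem \cite{Hof}.

\begin{Theorem}\label{hoffman}
Consider a bipartite graph with parts $X,Y$ of size $N$ and edge weightings $0\le l\le c$. There is a weighting $l\le w\le c$ with total weight $1$ at every vertex if and only if
$$c(S,T)\ge |S|+|T|-N+l(X\setminus S,Y\setminus T)\qquad\text{for all }S\subset X,\ T\subset Y.$$
\end{Theorem}

A digraph on $N$ vertices is a \textit{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbours in $S$.

\begin{Theorem}[Lo and Patel \cite{LP}]\label{lopatel}
Let $4(\log^2N/N)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. Every robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and out-degrees at least $\gamma N$ has a Hamilton cycle.
\end{Theorem}

\subsection{Splitting into blocks}
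We give each vertex of $D$ two \textit{lines}: a \textit{row}, which carries its out-edges, and a \textit{column}, which carries its in-edges. A \textit{block} $(X,Y)$ consists of a set $X$ of rows, an equally large set $Y$ of columns, and the edges from $X$ to $Y$.

Note that a linked pair has $|R|=|C|\ge\eps n$. We group the vertices into \textit{units}. In case (i) every vertex is a unit, and each $V_a$ is a family of units. In case (ii) we pair $V_1$ with $V_2$ arbitrarily, and there is one family, consisting of these pairs and the vertices of $V_3$. The first vertex of a pair is the one in $V_1$ and the last is the one in $V_2$. A single vertex is both first and last.

Order each family uniformly at random and cut it into layers $L_1,\dots,L_t$, whose sizes are non-increasing and differ by at most one. For $i<t$, form a block from the rows of the last vertices in $L_i$ and the columns of the first vertices in $L_{i+1}$. Form the \textit{terminal} block in the same way from $L_t$ and $L_1$. If $|L_i|>|L_{i+1}|$, move the row in the final position of $L_i$ to the terminal block. In case (ii), also form for each $i$ a block from the rows of the first vertices and the columns of the last vertices of the pairs in $L_i$.

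Every line lies in exactly one block. Any choice of perfect matchings in the non-terminal blocks gives a spanning path forest, whose paths run from the columns to the rows of a terminal block. So our task is to choose these matchings and then join the paths inside the terminal blocks, of which there are at most two.

Put $x(e)=(1-n^{-0.15})\,t\,w(e)$ if $e$ lies in a block and joins different units. Discard all other edges and all edges of weight zero.

\begin{Lemma}\label{blocks}
With high probability every block has $\Theta(m)$ rows and the following hold.
\begin{enumerate}[(B1)]
\item $x(e)=O(1/m)$ for every edge, and every line has weight between $1-n^{-0.1}$ and $1$.
\item $x^{(3)}(r,c)=\Omega(1/m)$ whenever the row $r$ and the column $c$ lie in the same block.
\item Every colour has weight at most $1-\eps/2$.
\item The edges of one colour in one block can be covered by $60$ lines.
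\end{enumerate}
\end{Lemma}
\begin{proof}
The block sizes are fixed or hypergeometric with mean $\Theta(m)$. For (B1) and (B2), condition on the positions of the lines concerned, and expose the $O(m)$ other relevant positions one at a time. The weight of a line, divided by $1-n^{-0.15}$, has mean $1+O(1/m)$ and martingale increments $O(1/m)$. The quantity $x^{(3)}(r,c)$ has mean at least $(1-o(1))\eps t/n$ and increments $O(m^{-2})$. By Theorem \ref{conc-ineq} the deviations are $\lesssim m^{-1/2}$ and $\lesssim m^{-3/2}$ respectively.

For (B3), let $\Lambda$ be the $x$-weight of a colour and let $k=\lceil\log^2n\rceil$. Condition on the positions of at most $2k$ units. An edge with an end outside these units survives with probability at most $(1+n^{-0.1})/t$, and there are $O(k^2)$ other edges. Hence the conditional mean of $\Lambda$ is at most $1-0.9\eps$. Expanding $\Lambda^k$ and summing over one edge at a time gives $\E\Lambda^k\le(1-0.9\eps)^k$. Now (B3) follows from Markov's inequality.

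If (B4) fails, then by K\"onig's theorem some block contains a monochromatic matching of size $61$. A unit has at most two lines in this block, so $21$ of these edges meet $42$ distinct units. The expected number of such configurations is $n^2\cdot n^{20}\cdot O(t^{-41})=o(1)$.
\end{proof}

We fix such blocks, and replace $\eps$ by $\eps/12$, so that every colour has weight at most $1-6\eps$.

\subsection{Distributing the heavy stars}
Split the edges of each colour in each block into at most $60$ stars with distinct centres. A star $J$ and its edges are \textit{heavy} if $x(J)\ge1/K$, and \textit{light} otherwise. By (B1),
\begin{equation}\label{light}
\text{the light edges of one colour at one line have total weight at most }2/K.
\end{equation}
For a heavy star $J$ with centre $v$, put $a_J(u)=x(vu)/x(J)$ if $vu\in J$, and $a_J(u)=0$ otherwise. This is a probability vector with entries $O(K/m)$. For a line $v$ and a heavy star $J$ centred at $v$, define
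$$q_v=1-\sum_{I\text{ heavy, centred at }v}x(I),\qquad g_v=\max(1-q_v,\,1-\eps),\qquad x'(J)=x(J)/g_v .$$
Call $v$ \textit{full} if $q_v\le\eps$. The values $x'(J)$ at $v$ sum to $1$ if $v$ is full, and to less than $1$ otherwise.

Let $\Gamma$ be the bipartite graph between lines and colours which has an edge for each heavy star, joining its centre to its colour. For a weighting $y$ of $\Gamma$ and a line $u$, put
$$T_u(y)=\sum_J g_{v(J)}\,y(J)\,a_J(u),$$
where $v(J)$ is the centre of $J$. Then $T_u(x')$ is the $x$-weight of the edges at $u$ which lie in heavy stars centred at their other end.

We first make $\Gamma$ acyclic. The proof is a form of dependent rounding \cite{GKPS}, modified to handle long cycles.

\begin{Lemma}\label{forest}
There is a weighting $y\ge0$ of $\Gamma$ whose support is a forest, such that $y$ and $x'$ have the same total at every line, their totals at every colour differ by at most $\eps$, and $|T_u(y)-T_u(x')|\le1/K$ for every line $u$.
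\end{Lemma}
\begin{proof}
Let $\ell=\lceil n^{0.36}\rceil$ and start with $y=x'$. While the support of $y$ contains a cycle, define a vector $\chi$ on that cycle as follows. If the cycle contains at most $2\ell$ lines, let $\chi$ be alternately $1$ and $-1$. Otherwise take a subpath $s_0v_1s_1\dots v_{2\ell}s_{2\ell}$, where the $v_j$ are lines, and set
$$\chi(v_js_j)=-\chi(v_js_{j-1})=\min(j,\,2\ell+1-j)/\ell .$$
Let $\Delta$ be the largest multiple of $\chi$ with $y\pm\Delta\ge0$. Replace $y$ by $y+\Delta$ or $y-\Delta$ according to a fair coin. Totals at lines never change. The support shrinks with probability at least $1/2$ at each step, so the process ends almost surely.

Let $y_v,\Delta_v$ be the restrictions to the edges at a line $v$. A step increases $\|y_v\|_2^2\in[0,1]$ by $\|\Delta_v\|_2^2\le1$ in expectation. So at any time the future sum of the $\|\Delta_v\|_2^2$ has mean at most $1$, and it reaches $2$ with probability at most $1/2$. The whole sum therefore reaches $3k$ with probability at most $2^{-k}$. With high probability it is $\lesssim1$ for every $v$.

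The total at a colour changes only in steps of the second kind. There $\|\chi\|_2^2\ge\ell$ and $\chi$ sums to at most $1/\ell$ in absolute value at each colour, so the squared change is at most $\|\Delta\|_2^2/\ell^3$. Hence the squared changes sum to $\lesssim n/\ell^3$.

At most $2\ell$ lines move in a step. By Cauchy--Schwarz, the squared change of $T_u$ is $O(\ell K^2/m^2)\sum_v\|\Delta_v\|_2^2$, where $v$ ranges over the block of $u$. These squared changes sum to $\lesssim \ell K^2/m$.

Both sums are at most $n^{-0.07}$. Stop each of these martingales just before its squared changes would sum to more than $n^{-0.07}$. By Theorem \ref{conc-ineq}, with high probability each moves by $\lesssim n^{-0.035}$.
\end{proof}

Attach to every non-full line a new pendant vertex, its \textit{dummy}, by an edge whose $y$-weight brings the total at that line to $1$. For a vertex $b$ of the resulting forest, let $\pi_b$ be $1$ minus the total weight at $b$. Suppose the colour $s$ has heavy $x$-weight $h$ and light $x$-weight $\lambda_s$. Its $y$-total is at most $h/(1-\eps)+\eps\le h+2\eps$, so
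\begin{equation}\label{slack}
\pi_s\ge\lambda_s+4\eps .
\end{equation}
Given a matching $M$ in the forest, we say that a line \textit{owns} the star $J$ centred at it if $J\in M$. A colour or dummy is \textit{free} if $M$ does not cover it.

\begin{Lemma}\label{matching}
There is a random matching $M$, covering every line, with the following properties.
\begin{enumerate}[(M1)]
\item $\Pr[e\in M]=y(e)$ for every edge $e$, and $b$ is free with probability $\pi_b$.
\item For distinct $b,b'$, the indicators that they are free have covariance at most $0$. For fixed $b$, the absolute values of these covariances sum to at most $1/4$.
\item If $J\ne J'$ have the same centre and $y(J')>0$, then with probability at least $\eps y(J)$ we have that $J\in M$ and the colour of $J'$ is free.
\item Call the $M$-partner of each vertex, and each of any further independent random variables, a \emph{coordinate}. Let $\Phi$ be a function of the coordinates which changes by at most $\alpha_j$ when the $j$-th is changed. If $\max\alpha_j=O(\alpha)$ and $\sum\alpha_j=O(A)$, with $\alpha,A$ between $n^{-O(1)}$ and $n^{O(1)}$, then $|\Phi-\E\Phi|\lesssim\sqrt{\alpha A}$ with probability $1-n^{-\omega(1)}$.
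\end{enumerate}
\end{Lemma}
\begin{proof}
Root every component. Let $y_v$ now denote the weight of the edge from $v$ to its parent, or $0$ if $v$ is a root. Independently, each vertex $v$ with $y_v<1$ \textit{picks} a child edge $e$ with probability $y(e)/(1-y_v)$, and picks nothing with probability $\pi_v/(1-y_v)$. Working down from the roots, add to $M$ the pick of each vertex which is not matched to its parent. Induction on the depth gives (M1), and lines are covered since they have $\pi_v=0$. A possible outcome $M$ has probability
$$\prod_{e\in M}y(e)\prod_{v\text{ uncovered}}\pi_v\Big/\prod_{e\notin M}(1-y(e)),$$
so we may choose the roots as we like.

For (M3), take the common centre as root. It picks $J$ with probability $y(J)$, and the colour of $J'$ picks nothing with probability at least $\eps$.

For (M2), different components are independent, so let $e_1,\dots,e_{2k}$ be the path from the root $b$ to $b'$. Given the pick of $b$, the probability that $e_{j+1}\in M$ is a fixed non-negative multiple of the probability that $e_j\notin M$. Conditioning on $b$ being free makes $e_1$ less likely, hence $e_{2k}$ more likely, and hence $b'$ less likely to be free. The number of free vertices is constant, so the covariances sum to minus the variance at $b$.

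For (M4), choose roots which are not dummies and let $\ell=\lceil\log^2n\rceil$. Let $k(v)$ be the length of the longest path of picked edges going up from $v$. Then $v$ is matched to its parent precisely when $k(v)$ is odd. Every second ancestor is a colour, which picks nothing with probability at least $\eps$. So with probability $1-n^{-\omega(1)}$ we have $k(v)<\ell$ for all $v$.

Modify the coordinates by declaring $v$ to have no partner if $k(v)\ge\ell$. This changes $\E\Phi$ by $n^{-\omega(1)}$. Changing the pick of a vertex $u$ now affects only $u$ and the first $\ell$ vertices of the two picked paths below its old and new picks. The effect on $\Phi$ is $O(\ell\alpha)$. It is also at most the sum of $\alpha_v$ over the vertices $v$ at most $\ell$ levels below $u$, including $u$. The squared effects therefore sum to $O(\ell^2\alpha A)$, and Theorem \ref{conc-ineq} applies.
\end{proof}

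\subsection{The random expander}
We make two more kinds of random choices, all independent of each other and of $M$.
\begin{itemize}
\item Each colour $s$ takes at most one \textit{role}. It takes role $1$ with probability $\theta_1=1-2\eps$, role $2$ with probability $\theta_2=\eps$, and role $J$ with probability $\eps(x'(J)+y(J))/2$ for each heavy star $J$ of colour $s$. A heavy star $J$ is \textit{spare} if its colour is free and has role $J$.
\item In each block, each colour \textit{offers} at most one of its light stars, each with probability $\rho$.
\end{itemize}
The colours with role $1$ will build the path forest. Those with role $2$ and the spare stars are the reserve.

Put $\psi_s=\one[s\text{ free}]/\pi_s$. Put $\varphi_v=1$ if $v$ is full, and $\varphi_v=(1-g_v\one[v\text{ owns a star}])/q_v$ otherwise. These variables have mean $1$, and
\begin{equation}\label{phi}
\eps\le\varphi_v\le1/\eps,\qquad g_v\one[v\text{ owns a star}]+q_v\varphi_v=1 .
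\end{equation}
A non-full line owns a star precisely when its dummy is free. So (M2) gives, for distinct lines $u,v$,
\begin{equation}\label{cov}
\E[\varphi_u\varphi_v]\le1,\qquad \E[\varphi_v\psi_s]\ge1,\qquad \sum_s\Cov(\varphi_v,\psi_s)=O(1).
\end{equation}
For $j=1,2$ and a light edge $e=rc$ of colour $s$, define
$$\zeta_j(e)=\frac{\psi_s\,\one[s\text{ has role }j\text{ and the star of }e\text{ is offered}]}{\theta_j\,\rho},\qquad
W_j(e)=\frac{x(e)\,\zeta_j(e)\,\varphi_r\varphi_c}{\E[\varphi_r\psi_s]\,\E[\varphi_c\psi_s]} .$$
For an edge $e=vu$ of a heavy star $J$ centred at $v$, define
$$W_1(e)=W_2(e)=\one[J\in M]\,g_v\,a_J(u)\,\varphi_u,\qquad W_3(e)=\one[J\text{ spare}]\,a_J(u).$$
Let $W_3$ vanish on light edges, and put $F=W_2+W_3$. All these weights are $O(K/m)$.

\begin{Observation}\label{stars}
In the support of $W_1+F$, each colour appears either on a single heavy star or only on offered light stars. In particular, every matching of this support inside one block is rainbow.
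\end{Observation}

\begin{Lemma}\label{weights}
With high probability the following hold for $j=1,2$.
\begin{enumerate}[(W1)]
\item Every line has $W_j$-weight $1\pm K^{-1/4}$.
\item The light edges of each colour have $W_1$-weight at most $1-\eps$ and $W_2$-weight $O(1)$.
\item For every line $v$ and every block not containing $v$, the light edges at $v$ whose colours offer a star in that block have $W_j$-weight $\lesssim\rho$.
\item Every line is the centre of $\lesssim1$ spare stars.
\end{enumerate}
\end{Lemma}
\begin{proof}
The weight at $v$ has three parts. For every heavy $J$ centred at $v$, the sum $\sum_ua_J(u)\varphi_u$ is close to its mean $1$. The heavy stars centred elsewhere contribute $\varphi_v$ times a sum with mean $T_v(y)$. In both cases (M4) applies with $(\alpha,A)=(K/m,K)$, so the deviation is $\lesssim K/\sqrt m$.

The light edges contribute $\varphi_v$ times a sum with mean $\sum_ex(e)/\E[\varphi_v\psi_{s(e)}]$, where $s(e)$ is the colour of $e$. By \eqref{light} and \eqref{cov}, this mean is within $O(1/K)$ of the light $x$-weight at $v$. By \eqref{light}, (M4) applies with $(\alpha,A)=(1/(K\rho),1/\rho)$, so the deviation is $\lesssim K^{-0.3}$. The light $x$-weight at $v$ and $T_v(x')$ add up to $q_v\pm n^{-0.1}$. Now (W1) follows from Lemma \ref{forest} and \eqref{phi}.

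If $s$ is free and has role $j$, then its light $W_j$-weight is at most $1/(\pi_s\theta_j)$ times
$$\sum_{e=rc\text{ light of colour }s}x(e)\,\varphi_r\varphi_c\,\one[\text{the star of }e\text{ is offered}]/\rho .$$
This sum has mean at most $\lambda_s$ by \eqref{cov}, and (M4) applies with the same parameters. By \eqref{slack} the weight is at most $(1-3\eps)/\theta_j$, which gives (W2).

The weight in (W3) is $O(1/\rho)$ times the $x$-weight of the light edges at $v$ whose star is offered and whose colour also offers a star in the other block. This bound has mean $O(\rho)$, and again deviates by $\lesssim K^{-0.3}$. Finally, the number of stars $J$ centred at $v$ whose colour has role $J$ is a sum of independent indicators with mean at most $\eps$. This gives (W4).
\end{proof}

We now show that $F$ expands. The following lemma takes the place of the random expander in \cite{BPS,APS}.

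\begin{Lemma}\label{expander}
With high probability, for every block $(X,Y)$ and all $S\subset X$, $T\subset Y$ with $|S|+|T|\ge|X|$, we have $\min(|S|,|T|)\lesssim F(S,T)$.
\end{Lemma}
\begin{proof}
We begin with two claims, one for light edges and one for heavy edges. Let $N$ be the $X\times Y$ matrix with entries $x(rc)(\zeta_2(rc)-1)$ on light edges and $0$ elsewhere.

\begin{Claim}\label{spectral}
With high probability the operator norm of $N$ and the absolute values of all its row and column sums are $\lesssim K^{-1/20}$.
\end{Claim}
\begin{proof}
The row and column sums have mean $0$ and deviate by $\lesssim K^{-0.3}$, as above. For rows $r,r'$, apply (M4) to $m\sum_cN(r,c)N(r',c)$ with $(\alpha,A)=(1/(K\rho^2),1/\rho^2)$. The deviation is $\lesssim K^{-1/10}$.

For light edges of different colours $s,s'$, the covariance of their values of $\zeta_2$ is $\Cov(\psi_s,\psi_{s'})$. For edges of the same colour it is $O(1/\rho)$. By \eqref{light} and (M2),
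$$\sum_{r'}\Big|\E\sum_cN(r,c)N(r',c)\Big|\le\sum_cx(rc)\cdot O\Big(\frac1{K\rho}\Big)=O(K^{-4/5}).$$
So the absolute values in each row of $NN^{\mathsf T}$ sum to $\lesssim K^{-1/10}$, and this bounds $\|N\|^2$.
\end{proof}

We associate three vectors on $Y$ with each row $r$.
\begin{itemize}
\item $h_r=\sum_Jx(J)a_J$, summed over all heavy stars centred at $r$.
\item $o_r=\sum_Ja_J$, summed over the owned and spare stars centred at $r$.
\item If $r$ is full, then $b_r=a_I$, where $I$ is the star it owns. Otherwise $b_r(c)=x(rc)$ if $rc$ is light, $b_r(c)=g_ca_J(r)$ if $rc$ lies in a star $J$ owned by $c$, and $b_r(c)=0$ in all other cases.
\end{itemize}
The entries of $o_r$ sum to $\lesssim1$ by (W4). Those of $b_r$ sum to $1$ if $r$ is full, and to $q_r\pm o(1)=\Theta(1)$ otherwise, by the proof of (W1).

Given $f:X\cup Y\to\{0,1\}$, put $d(u,u')=(f(u)-f(u'))_+$. This satisfies the triangle inequality. For vectors $b,o$ on $Y$, put $\langle b,o\rangle=\sum_{c',c}b(c')\,o(c)\,d(c',c)$.

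\begin{Claim}\label{transfer}
With high probability, for all $f$ we have $\sum_r\langle b_r,h_r\rangle\lesssim\sum_r\langle b_r,o_r\rangle+K^2\sqrt m$.
\end{Claim}
\begin{proof}
Consider the non-full rows first. Let $\beta$ be a function on $X$ which is either the light part of $x(\cdot\,c')$ for some column $c'$, or $g_{c'}a_J$ for some heavy star $J$ centred at a column $c'$. Each heavy star $I$ is spare with probability at least $\eps^2x(I)/2$. So for each $c$, the sum $\sum_r\beta(r)o_r(c)$ over non-full rows has mean $\Omega(\sum_r\beta(r)h_r(c))$. By (B4), we may apply (M4) with $(\alpha,A)=(K^2/m^2,K^2/m)$, so the deviation is $\lesssim K^2m^{-3/2}$. Whatever the outcome, $r\mapsto b_r(c')$ is a sum of at most two such functions $\beta$ on the non-full rows. Multiplying by $d(c',c)$ and summing over the $O(m^2)$ pairs $c',c$ proves the claim for these rows.

For full rows, the sums $\sum_rb_r(c')h_r(c)$ and $\sum_rb_r(c')o_r(c)$ are likewise within $\lesssim K^2m^{-3/2}$ of their means, for all $c',c$. It therefore suffices to show that $\E\langle b_r,h_r\rangle=O(\E\langle b_r,o_r\rangle)$ for each fixed $f$ and each full row $r$.

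Write $\langle J,J'\rangle$ for $\langle a_J,a_{J'}\rangle$, which also satisfies the triangle inequality. Let $I$ be the star owned by $r$ and let $I'$ be an independent copy of it. Let $\one_J$ indicate that the colour of $J$ is free, and put
$$G=\sum_J(x'(J)+y(J))\,\E[\one_J\langle I,J\rangle],$$
where $J$ ranges over the heavy stars centred at $r$. Then $\E\langle b_r,o_r\rangle=\E\langle I,I\rangle+\eps G/2$. By (M3), we have $\E\langle I',I\rangle\le\E\langle I,I\rangle+G/\eps$. Moreover, for each $J$,
$$\eps\,\E\langle I',J\rangle\le\E[\one_J\langle I',J\rangle]\le\E\langle I',I\rangle+\E[\one_J\langle I,J\rangle].$$
Multiplying by $x'(J)$ and summing gives $\eps\,\E\langle b_r,h_r\rangle\le\E\langle I',I\rangle+G$, as required.
\end{proof}

Assume that Lemma \ref{weights} and both claims hold, also with rows and columns interchanged. By symmetry, and by shrinking $S$ and $T$, we may assume that $\sigma:=|S|\le|T|$ and $|S|+|T|=|X|$. If $\sigma\le m/K^2$, then $W_2(S,T)\ge(1-o(1))\sigma-O(\sigma^2K/m)\ge\sigma/2$. So assume $\sigma>m/K^2$ and put
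$$\mathcal E=F(S,T)+K^{-1/25}\sigma .$$
It suffices to prove that $\sigma\lesssim\mathcal E$. Note that $K^2\sqrt m\le\mathcal E$.

Let $f$ be the indicator of $S\cup(Y\setminus T)$, so that $F(S,T)=\sum F(rc)\,d(r,c)$. Since $|Y\setminus T|=\sigma$, (W1) gives $W_2(X\setminus S,Y\setminus T)\le W_2(S,T)+2K^{-1/4}\sigma$. Hence
\begin{equation}\label{cut1}
\sum_{rc}W_2(rc)\,|f(r)-f(c)|\lesssim\mathcal E .
\end{equation}
We have $N(S,T)=N(S,Y)-N(S,Y\setminus T)$, so Claim \ref{spectral} gives $|N(S,T)|\lesssim K^{-1/20}\sigma$. The same bound holds for $N(X\setminus S,Y\setminus T)$. Since $W_2=\Omega(x\zeta_2)$ on light edges, \eqref{cut1} implies
\begin{equation}\label{cut2}
\sum_{rc\text{ light}}x(rc)\,|f(r)-f(c)|\lesssim\mathcal E .
\end{equation}
From \eqref{phi}, \eqref{cut1} and \eqref{cut2} we get $\sum_{r,c}b_r(c)|f(r)-f(c)|\lesssim\mathcal E$. Also $\sum_{r,c}o_r(c)d(r,c)\lesssim\mathcal E$, because $o_r(c)=O(F(rc))$. The inequality $d(c',c)\le d(c',r)+d(r,c)$ now gives $\sum_r\langle b_r,o_r\rangle\lesssim\mathcal E$. By Claim \ref{transfer}, $\sum_r\langle b_r,h_r\rangle\lesssim\mathcal E$. Averaging the inequality $d(r,c)\le d(r,c')+d(c',c)$ over $c'$ with weights $b_r(c')$, we obtain
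$$\sum_{r,c}h_r(c)\,d(r,c)\lesssim\mathcal E .$$
The left side is the $x$-weight of the edges from $S$ to $T$ in heavy stars centred at rows. Interchanging rows with columns and $f$ with $1-f$ gives the same bound for heavy stars centred at columns. Together with \eqref{cut2}, this yields $x(S,T)\lesssim\mathcal E$. By (B1) it follows that $\sum x(rc)|f(r)-f(c)|\lesssim\mathcal E$.

Finally, for $r\in S$ and $c\in T$, every walk counted by $x^{(3)}(r,c)$ contains an edge whose ends have different values of $f$. Lines have weight at most $1$, so (B2) gives
$$\frac{\sigma|T|}{m}=O\Big(\sum_{rc}x(rc)\,|f(r)-f(c)|\Big)\lesssim\mathcal E .$$
As $|T|=\Omega(m)$, this completes the proof.
\end{proof}

\subsection{Spanning rainbow path forest}
Fix an outcome satisfying Lemmas \ref{weights} and \ref{expander}.

\begin{Lemma}\label{paths}
There are perfect matchings of the non-terminal blocks, in the support of $W_1+F$, whose union is rainbow, such that at every line of a terminal block the edges with a colour used by these matchings have $F$-weight $\lesssim\kappa$.
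\end{Lemma}
\begin{proof}
Number the blocks with the terminal ones last. Put $U=W_1+\kappa F$. Let $u_i(s)$ be the $U$-weight of the light edges of colour $s$ in block $i$, and let $p_i(s)=1-\sum_{k<i}u_k(s)$. By (W2) we always have $p_i(s)\ge\eps$, and $p_i(s)=1-O(\kappa)$ if $s$ has role $2$.

Initially all colours are \textit{alive}. For a weighting $W$ and an edge $e$ of colour $s$, put $W^i(e)=W(e)/p_i(s)$ if $s$ is alive before step $i$, and $W^i(e)=0$ otherwise.

At step $i$ we look for a weighting of block $i$ which is at most $U^i$ and has weight $1$ at every line. If there is none, we stop. Otherwise, Birkhoff's theorem gives a random perfect matching with these edge probabilities. It uses a light edge of a living colour $s$ with probability at most $u_i(s)/p_i(s)$. We kill the colours of its light edges. We also kill other colours at random, so that each living colour dies with probability exactly $u_i(s)/p_i(s)$. This is the usual equalising coin flip, see \cite{MR}. By Observation \ref{stars}, the union of the matchings is rainbow.

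Since $p_{i+1}(s)=p_i(s)(1-u_i(s)/p_i(s))$, the $W_j^i$-weight of a line $v$ is a martingale in $i$, for $j=1,2$. Consider it up to the time at which the block of $v$ is reached or the process ends. Its increments are $\lesssim\rho$ by (W3). The conditional mean of the absolute value of the $i$-th increment is $O(\sum_{e\ni v}W_j(e)u_i(s(e)))$, and these bounds sum to $O(1)$. So the conditional variances sum to $\lesssim\rho$. By Theorem \ref{conc-ineq}, with high probability all these martingales move by $\lesssim K^{-1/10}$.

Assume this, and consider block $i$, say $(X,Y)$, when it is reached. Every line has $W_1^i$-weight $1\pm\eta$, where $\eta\lesssim K^{-1/10}$. Colours with role $2$ have $p_i(s)=1-O(\kappa)$, so the edges with dead colours have $F$-weight $\lesssim\kappa$ at each line. Let $S\subset X$ and $T\subset Y$ satisfy $|S|+|T|>|X|$, and put $\sigma=\min(|S|,|T|)$. Then
$$W_1^i(S,T)\ge|S|+|T|-|X|-2\eta\sigma .$$
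Lemma \ref{expander} gives $\sigma\lesssim F^i(S,T)$, and so $\kappa F^i(S,T)\ge2\eta\sigma$. By Theorem \ref{hoffman} the required weighting exists. Thus the process gets through all non-terminal blocks. The same estimate on dead colours then holds for the terminal blocks.
\end{proof}

\subsection{Gluing the path forest: proof of Theorem \ref{engine}}
Take the rainbow path forest given by Lemma \ref{paths} and a terminal block $(X,Y)$, with $|X|=N$. Obtain $F'$ from $F$ by deleting the edges whose colours are used on the forest. If there is a second terminal block, delete also the light edges whose colours offer a star there. By Lemma \ref{paths} and (W3), each line loses weight $\lesssim\kappa$. So each line has $F'$-weight at least $1/2$ and $\lesssim1$, and the conclusion of Lemma \ref{expander} holds for $F'$.

Define a digraph on the $N$ paths running from $Y$ to $X$. It has an edge from $P$ to $P'\ne P$ if the edge from the end of $P$ to the start of $P'$ has positive $F'$-weight. All weights are $O(K/m)$, so its in- and out-degrees are at least $\gamma N$, where $\gamma=K^{-2}$.

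We claim that it is a robust $(\nu,\tau)$-outexpander for $\nu=K^{-4}$ and $\tau=\gamma/16$. Suppose that $S$ violates the definition, and let $T$ be the set of vertices with fewer than $\nu N$ in-neighbours in $S$. Adding at most $\nu N+1$ vertices to $T$ gives a set $T'$ with $|S|+|T'|\ge N$. Both $S$ and $T'$ have size at least $\tau N$, so $\tau N\lesssim F'(S,T')$. On the other hand, $F'(S,T')\lesssim\nu KN=K^{-3}N$, a contradiction.

By Theorem \ref{lopatel} the digraph has a Hamilton cycle. It joins the paths into one cycle through all vertices of the family. Doing this in each terminal block gives the required subgraph, which is rainbow by Observation \ref{stars} and the definition of $F'$. \qed

\section{Rainbow Hamilton Cycles in Dirac Graphs}\label{dirac}
In this section we apply Theorem \ref{engine}. We use the standard division of Dirac graphs into three kinds, as in \cite{KLS,CP}. If there is no sparse pair of sets of size about $n/2$, a flow argument gives the required weighting at once. The same argument proves Theorem \ref{dense}.

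Otherwise the graph is close to a complete bipartite graph or to two cliques. We then find a small rainbow path forest which covers the atypical vertices, and which balances or connects the two sides. Its colours may include all the colours at some other vertex, so we have to cover the endangered vertices too. After contracting the paths we apply Theorem \ref{engine} again.

\subsection{Graphs without sparse pairs}
\begin{Lemma}\label{flow}
Let $0<\beta\le1/2$, and consider a bipartite graph with parts of size $N$ and capacities $c(e)\ge\beta/N$. For sets $S,T$ in opposite parts write $z=|S|+|T|-N$. Suppose that
$$c(S,T)\ge z_++\beta|T|\qquad\text{whenever }|T|\le|S|\text{ and }z\ge-2\beta|T|.$$
Then there is a weighting $\beta/N\le w\le c$ with total weight $1$ at every vertex.
\end{Lemma}
\begin{proof}
Apply Theorem \ref{hoffman} with $l=\beta/N$. For $|T|\le|S|$, the right side of its condition is at most $z+\beta(N-|S|)=(1-\beta)z+\beta|T|$. This is negative if $z<-2\beta|T|$, and is at most $z_++\beta|T|$ otherwise.
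\end{proof}

Given a coloured graph $G$, replace each edge by two opposite directed edges of the same colour, each of capacity $1/(rn)$. We now write $|S|=sn$, $|T|=tn$ and $z=s+t-1$. Suppose that, for constants $r,\beta>0$ with $\beta$ small,
\begin{equation}\label{hall}
e(S,T)/n^2\ge r(z_++\beta t)\qquad\text{whenever }t\le s\text{ and }z\ge-2\beta t .
\end{equation}
Then Lemma \ref{flow} gives a doubly stochastic weighting between $\beta/n$ and $1/(rn)$. If the colouring is globally $\mu n$-bounded, each colour has weight at most $2\mu/r$. If also $e(N(u),N(v))=\Omega(n^2)$ for all $u,v$, then $(V(G),V(G))$ is linked. So, provided $\mu<r/2$, Theorem \ref{engine}(i) gives a rainbow Hamilton cycle.

\begin{proof}[Proof of the first part of Theorem \ref{dense}]
Let $\theta=\sqrt{2\delta-1}$ and $r^*=2\mu(\delta)=(1+\theta)^2/4$, and choose $r$ with $2\mu<r<r^*$. The minimum degree gives $e(S,T)/n^2\ge t(s-1+\delta)$. In particular $e(N(u),N(v))=\Omega(n^2)$.

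In the range of \eqref{hall} we have $s\ge1/2-\beta$, so $e(S,T)/n^2\ge t(\delta-1/2)/2$ for small $\beta$. We also have $e(S,T)/n^2\ge r^*z_+$. Indeed, for $z\ge0$ the expression $t(s-1+\delta)-r^*z$ is linear in $t\in[1-s,s]$. It is non-negative at $t=1-s$, and equals $(s-(1+\theta)/2)^2$ at $t=s$. A convex combination of the two bounds gives \eqref{hall} for small $\beta$.
\end{proof}

\begin{Lemma}\label{nonextremal}
For every small $\gamma>0$ and all sufficiently large $n$, Theorem \ref{main} holds for Dirac graphs in which $e(S,T)\ge\gamma n^2$ whenever $|S|,|T|\ge(1/2-\gamma)n$.
\end{Lemma}
\begin{proof}
We have $e(N(u),N(v))\ge\gamma n^2$, so it suffices to verify \eqref{hall} with $r=1/4+\gamma/8$ and $\beta=\gamma^2/8$. We use the bound $e(S,T)/n^2\ge t(s-1/2)=t(z+1/2-t)$.

Suppose that $t\le1/2-\gamma$. If $z<0$, the bound is at least $t(\gamma-2\beta)$. If $z\ge0$, then $z\le t$ gives $t(1/2-t)\ge0.8z(1/2-t)+0.2\gamma t$, so the bound is at least $0.4z+0.2\gamma t$. Both suffice.

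Suppose that $t>1/2-\gamma$. Then $e(S,T)/n^2\ge\gamma$, which suffices if $z\le\gamma$. For $z>\gamma$, the bound is concave in $t\in[z,(1+z)/2]$. Checking the endpoints, it is at least $z(1+z)/4\ge rz+\gamma^2/8$.
\end{proof}

\subsection{Covering the exceptional vertices}
Suppose that Theorem \ref{main} fails for a sequence of graphs $G$ with $n\to\infty$. Asymptotic notation refers to this sequence from now on, and we pass to subsequences freely. Deleting edges, we may assume that every edge has an end of degree $\lceil n/2\rceil$. By Lemma \ref{nonextremal} there are sets $S,T$ of size $(1/2-o(1))n$ with $e(S,T)=o(n^2)$. Put $A_0=S$ and $B_0=V(G)\setminus S$.

If $|S\cap T|=o(n)$, then $e(A_0,B_0)=o(n^2)$. We call this the \textit{two-clique case}, and call the edges between $A_0$ and $B_0$ \textit{irregular}.

If $|S\cap T|=\Omega(n)$, then some vertex has $o(n)$ neighbours in $S\cup T$. So $S$ and $T$ differ in $o(n)$ vertices, and $A_0$ spans $o(n^2)$ edges. Hence all but $o(n)$ vertices of $B_0$ have $n/2-o(n)$ neighbours in $A_0$. Those of them with degree $\lceil n/2\rceil$ have $o(n)$ neighbours in $B_0$, so $B_0$ also spans $o(n^2)$ edges. We call this the \textit{bipartite case}, and call the edges inside $A_0$ or $B_0$ irregular.

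All other edges are \textit{regular}. Move to the other side the $o(n)$ vertices at which most edges are irregular. Now every vertex has $(1/4-o(1))n$ or more regular edges. Choose $\xi=o(1)$ with $\xi\ge1/\log n$ such that there are at most $\xi^4n^2$ irregular edges and $||A_0|-n/2|\le\xi^3n$.

A \textit{hub} is a vertex with at least $\xi n$ irregular edges. There are at most $2\xi^3n$ hubs. The other vertices are \textit{typical}, and form sets $A\subset A_0$ and $B\subset B_0$. Let $G_0$ be the graph of regular edges on $A\cup B$, and put
$$u=n/8 .$$
Every colour has at most $u$ edges, and every degree in $G_0$ is $(4+o(1))u$. For a hub $x$, let $a_xu$ and $b_xu$ be its numbers of neighbours in $A$ and $B$. Then $a_x,b_x\ge4\xi$ and $a_x+b_x\ge4-o(1)$.

A \textit{bundle} is a set of at least $1.05u$ edges joining a set of at most $1/\xi$ hubs to typical vertices. The typical end of such an edge is its \textit{tail}.

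\begin{Lemma}\label{select}
Suppose we are given $O(\xi^3n)$ pairwise disjoint bundles, a graph $H$ of irregular edges on $A\cup B$, and an integer $0\le k=O(\xi^3n)$ with $e(H)>(k-1)u$. Then there are a set $Q$ of $o(n)$ colours and sets $Z\subset Z'\subset A\cup B$ of size $o(n)$ with the following properties.
\begin{enumerate}[(a)]
\item There is a rainbow subgraph with colours in $Q$ consisting of \emph{special} edges, namely $k$ edges of $H$ and one edge of each bundle, and of two edges of $G_0$ at each vertex of $Z$. No typical vertex lies in two special edges. The other ends of the chosen $G_0$-edges are distinct, and lie neither in $Z$ nor in a special edge.
\item The number of $G_0$-edges with colours in $Q$ is less than $2.1u$ at each typical vertex outside $Z$, and less than $u$ at each typical vertex outside $Z'$. Every colour outside $Q$ has at most $0.8u$ edges of $G_0$ meeting $Z'$.
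\end{enumerate}
\end{Lemma}
\begin{proof}
We first choose representative edges, then enlarge their set of colours to $Q$, and finally select the subgraph by an augmenting argument.

\medskip\noindent\textit{Representatives.} We may assume that $e(H)\le ku$. Let $h_su$ be the number of edges of colour $s$ in $H$, and put $\omega_s=0.03+0.97h_s\ge h_s$.

\begin{Claim}
There is a rainbow matching $R\subset H$ of size $O(k)$ on which the values $\omega_s$ sum to more than $k-1$.
\end{Claim}
\begin{proof}
Call $s$ small if $h_s<10^{-3}$ and big otherwise. There are at most $1000k$ big colours. Let $\sigma\le k$ be the sum of $h_s$ over small colours. Greedily choose a rainbow matching of $\lceil70\sigma\rceil$ edges with small colours. This is possible since $\Delta(H)\le\xi n$, so that each chosen edge rules out at most $10^{-3}u+2\xi n$ edges. These edges contribute at least $2\sigma$.

Delete their vertices, and discard each big colour which thereby loses more than half of its edges. The number of discarded colours is $o(\lceil70\sigma\rceil)$. Being an integer, it is at most $\sigma$. Every other big colour keeps at least $u/2000$ edges.

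Haxell's theorem \cite{Hax} states that if the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class. Applied to the line graph, it gives a matching with one edge of each remaining big colour. In total the values $\omega_s$ sum to at least $\sum_sh_s>k-1$.
\end{proof}

Go through the bundles in turn, and greedily choose up to $40$ representative edges from each. Their colours must be distinct and not appear on $R$, and their tails must be distinct and lie outside $R$. Call a bundle \textit{rich} if it receives $40$ representatives and \textit{poor} otherwise. Let $Q_0$ consist of the colours of $R$ and of all representatives, so $|Q_0|=O(\xi^3n)$. A typical vertex lies in at most $1/\xi$ edges of a bundle. So all but $o(n)$ edges of a poor bundle have colours in $Q_0$.

\medskip\noindent\textit{The set $Q$.} Let $d_Q(v)u$ be the number of $G_0$-edges at $v$ with colours in $Q$. Among the sets $Q\supset Q_0$ with $|Q|\le17|Q_0|+1$, choose one maximising
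$$\Phi(Q)=\frac54\sum_{v\in A\cup B}(d_Q(v)-1)_+-|Q| .$$
Let $Z'=\{v:d_Q(v)\ge1\}$ and $Z=\{v:d_Q(v)\ge2.1\}$. Then $|Z'|\le2|Q|=O(\xi^3n)$, and
$$\sum_{v\in Z'}d_Q(v)\le|Q|+|Z'|^2/u=(1+o(1))|Q| .$$
Since $d_Q(v)\le4+o(1)$, we have $d_Q(v)-1\le(3/4+o(1))d_Q(v)$. Hence $\Phi(Q)\le-|Q|/17$. As $\Phi(Q)\ge\Phi(Q_0)\ge-|Q_0|$, we get $|Q|\le17|Q_0|$. So adding one more colour to $Q$ is permitted and does not increase $\Phi$. This proves (b).

\medskip\noindent\textit{Selecting the edges.} We introduce \textit{demands}, each with a set of \textit{candidate} edges. There are $k$ demands whose candidates are the edges of $R$. Each rich bundle is a demand whose candidates are its representatives. The remaining demands are called \textit{open}. Each poor bundle is an open demand, and its candidates are its edges with colours in $Q$. Each $v\in Z$ has two open demands, each of which takes half of the $G_0$-edges at $v$ with colours in $Q$. The tail of such an edge is its end other than $v$.

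From the open demands we remove the candidates whose tail lies in $Z$, in $R$ or in a representative. Their candidate sets are then disjoint from each other and from $H$, and each has size at least $1.05u-o(n)$.

Assign candidates to as many demands as possible, so that the colours are distinct and the tails used by open demands are distinct. If every demand is served, we have (a). Otherwise start a list $\mathcal J$ with an unserved demand, and repeat the following step. Look for a candidate $e$ of a demand in $\mathcal J$ whose colour is not assigned to any demand in $\mathcal J$. If this demand is open, require also that the tail of $e$ differs from all assigned tails and from the tails of the edges found in earlier steps. The colour of $e$ must be assigned to some demand. For if not, we could assign $e$ to its demand, pass the released colour back to the demand from which that one was reached, and so on, and serve one more demand. Add the demand holding the colour of $e$ to $\mathcal J$.

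When no such $e$ exists, consider the $|\mathcal J|-1$ colours assigned to $\mathcal J$. They include the colours of all candidates of the demands in $\mathcal J$ which are not open. Only $O(\xi^3n)$ tails are forbidden, so they also include the colours of at least $1.04u$ candidates of each open demand in $\mathcal J$.

Put weight $0.97/u$ on each of the latter candidates, and weight $1/40$ on each representative of a rich bundle in $\mathcal J$. If $\mathcal J$ contains one of the $k$ demands for $R$, put weight $\omega_s$ on each edge of $R$, where $s$ is its colour. The total weight exceeds $|\mathcal J|-1$. But a colour $s$ of $R$ receives at most $\omega_s+0.97(1-h_s)=1$, and any other colour receives at most $0.97+1/40<1$. This is a contradiction.
\end{proof}

\subsection{Completing the cycle}
Take the subgraph given by Lemma \ref{select}. Suppose that we keep exactly two special edges at each hub, and keep the $k$ edges of $H$. At each vertex of $Z$ which lies in a kept special edge, discard one of its two $G_0$-edges. The result is a rainbow path forest $\mathcal P$ with $o(n)$ edges. The hubs and the vertices of $Z$ are interior vertices, and each path contains at most one hub or edge of $H$. We regard all other vertices of $G$ as trivial paths of $\mathcal P$. Let $j_x$ be the number of edges of $\mathcal P$ from the hub $x$ to $B$.

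\begin{Lemma}\label{complete}
The graph $G$ has a rainbow Hamilton cycle in each of the following situations.
\begin{enumerate}[(i)]
\item We are in the two-clique case, and exactly two paths of $\mathcal P$ have one end in $A$ and the other in $B$.
\item We are in the bipartite case, $H=G[B]$, and $k+\sum_x(j_x-1)=|B|-|A|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $V_1$ and $V_2$ be the sets of paths with both ends in $A$ and both ends in $B$ respectively, oriented arbitrarily. In (i), replace the two remaining paths by an artificial member of $V_1$, which runs between their ends in $A$, and an artificial member of $V_2$, which runs between their ends in $B$. In (ii), let $V_3$ be the set of remaining paths, oriented from $A$ to $B$. Counting edge-ends in $A$ and $B$ shows that, in (ii),
$$|V_2|-|V_1|=|B|-|A|-k-\sum_x(j_x-1)=0 .$$

Define a digraph on these paths. It has an edge from $P$ to $P'\ne P$ if $G_0$ contains an edge with colour outside $Q$ from the last vertex of $P$ to the first vertex of $P'$, and this edge inherits that colour. The conclusion of the corresponding part of Theorem \ref{engine} gives a rainbow Hamilton cycle of $G$. It remains to find the weighting.

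Let $(R,C)$ be one of the two pairs which have to be linked, and let $N=|R|=|C|=(4+o(1))u$. All but $o(n^2)$ pairs in $R\times C$ are edges. Give an edge capacity $1/(1.89u)$ if the corresponding edge of $G_0$ meets $Z'$, and $1/(2.9u)$ otherwise. All capacities lie between $1.3/N$ and $2.2/N$. By Lemma \ref{select}(b), each row and each column has total capacity at least $1.005$.

We check Lemma \ref{flow} with $\beta=10^{-3}$, using its notation. If $|T|\ge N/1000$, then $|S|\ge(1/2-\beta)N$ and $|S||T|/N\ge z_+$ give
$$c(S,T)\ge1.3|S||T|/N-o(n)\ge z_++\beta|T| .$$
If $|T|<N/1000$, then $N-|S|=|T|-z\le0.0011N$. So every member of $T$ has capacity at least $1.002$ to $S$, and $c(S,T)\ge1.002|T|\ge z_++\beta|T|$.

We obtain a doubly stochastic weighting in which every edge has weight $\Theta(1/n)$. All degrees are $\Omega(n)$ and only $o(n^2)$ pairs are missing, so both pairs are linked. Each edge of $G_0$ gives at most two directed edges. By Lemma \ref{select}(b), every colour has weight at most $2(0.8/1.89+0.2/2.9)<0.99$. So Theorem \ref{engine} applies.
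\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to choose the bundles, $H$ and $k$ so that Lemma \ref{complete} applies. This contradicts the choice of $G$ and finishes the proof.

\medskip\noindent\underline{The two-clique case.} Let $H=G[A,B]$. Call a hub \textit{balanced} if $a_x,b_x\ge1.1$. Any other hub has $(2.9-o(1))u$ or more neighbours on one side, and we give it two bundles into that side. Let $A^*$ and $B^*$ be the sides with these hubs added.

Choose two balanced hubs, or all of them if there are fewer, and let $k_0\le2$ be the number chosen. Give each of these one bundle into $A$ and one into $B$. Give every other balanced hub three disjoint bundles. Two of the three edges selected there go to the same side, and we keep those two. If $k_0=2$, we are done with $k=0$.

Suppose $k_0\le1$, and assume by symmetry that $|A^*|\le(n-k_0)/2$. Each vertex of $A$ has at least $n/2-(|A^*|-1)-k_0>0$ neighbours in $B^*$. Writing $\lambda=e(H)/u$ and $y=\sum_{x\in B^*\setminus B}a_x$, we get $\lambda+y\ge3.9$.

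We need $2-k_0$ more paths between the sides. If $\lambda>1$, take $k=2-k_0$. Otherwise take $k=\lceil\lambda\rceil$ and form $2-k_0-k$ extra bundles from whole stars joining hubs in $B^*$ to $A$. Each such star has fewer than $1.1u$ edges, so a minimal union of stars forming a bundle has fewer than $2.15u$ edges. Thus we can form one bundle since $y\ge2.9$, and two bundles on disjoint sets of hubs when $\lambda=0$. An edge selected from an extra bundle replaces one of the two edges from its hub to $B$. Now Lemma \ref{complete}(i) applies.

\medskip\noindent\underline{The bipartite case.} Give each hub a target value $j^*_x$, equal to $0$ if $b_x<1.4$, to $2$ if $a_x<1.4$, and to $1$ otherwise. Put
$$d=|B|-|A|-\sum_x(j^*_x-1).$$
Then $|d|=O(\xi^3n)$, and by symmetry we may assume $d\ge0$. While $d>0$ and some hub has $j^*_x=1$ and $b_x\ge2.2$, change its target to $2$, which lowers $d$ by one. Give each hub $j^*_x$ bundles into $B$ and $2-j^*_x$ bundles into $A$, each with exactly $\lceil1.05u\rceil$ edges. Let $H=G[B]$. If $d=0$, we are done with $k=0$.

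Suppose $d>0$. Let $X_i$ be the set of hubs with target $i$, and let $n_i=|X_i|$. Then $b_x<2.2$ on $X_1$. We have
$$|A|+n_2=(n-d-n_1)/2,\qquad |B|=(n+d-n_1)/2-n_0 .$$
So every vertex of $B$ has at least $(d+n_1)/2$ neighbours in $B\cup X_0\cup X_1$. Sum this over $B$ and divide by $2u$. Writing $\lambda=e(H)/u$ and $y=\sum_{x\in X_0}b_x$, we obtain
$$\lambda+\frac y2+\sum_{x\in X_1}\frac{b_x}2\ \ge\ \frac{2|B|}{n}(d+n_1)\ \ge\ d+n_1-O(\xi^3)(n_0+n_1).$$
Here $\xi^3n_0\le\xi^2y$, since $b_x\ge\xi$ for every hub. Let $n'$ be the number of hubs in $X_1$ with $b_x\ge1.7$. Then
\begin{equation}\label{count}
\lambda+0.51y\ \ge\ d-0.11n'\ \ge\ d-\lfloor n'/2\rfloor-0.11 .
\end{equation}

We now form extra bundles into $B$. Each of the $n'$ hubs has at least $0.6u$ unused edges to $B$, so pairing these hubs gives $\lfloor n'/2\rfloor$ bundles. Let $d'=d-\lfloor n'/2\rfloor-\lceil\lambda\rceil$. If $d'\ge1$, then \eqref{count} gives $y\ge1.7d'$. List the edges from $X_0$ to $B$ hub by hub, and cut the list into runs of $\lceil1.4u\rceil$ edges. There are at least $d'$ complete runs. Each is a bundle, since every hub contributes at least $\xi n/2$ edges, and every hub meets at most two runs.

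Take $k=\min(d,\lceil\lambda\rceil)$ and $d-k$ of the extra bundles, and apply Lemma \ref{select}. An edge selected from an extra bundle replaces an edge from its hub to $A$. This is possible because a hub of $X_1$ lies in at most one extra bundle, and a hub of $X_0$ in at most two. Then
$$k+\sum_x(j_x-1)=d+\sum_x(j^*_x-1)=|B|-|A|,$$
and Lemma \ref{complete}(ii) applies. \qed

\section{Concluding Remarks}\label{conc}
The following proposition shows that the constants in Theorems \ref{main} and \ref{dense} cannot be increased. Note that $\mu(1/2)=1/8$. Constructions of this type appear in \cite{CP,PY}, and we include the calculation for completeness.

\begin{prop}
Let $1/2\le\delta<1$ and $\mu>\mu(\delta)$. For all large $n$ there is an $n$-vertex graph with minimum degree at least $\delta n$ and a globally $\mu n$-bounded colouring which contains no rainbow Hamilton cycle.
\end{prop}
\begin{proof}
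Fix $0<\theta<1$ and split the vertices into sets $A,B$ with $|A|=\lfloor(1-\theta)n/2\rfloor$. Join each vertex of $A$ to all other vertices, using a new colour for every edge. Inside $B$ place a graph whose degrees lie between $\delta n-|A|$ and $\delta n-|A|+2$. It has $((2\delta-1+\theta)(1+\theta)/8+o(1))n^2$ edges.

A Hamilton cycle uses at least $|B|-|A|\ge\theta n$ edges inside $B$. We can colour these edges with fewer than $\theta n$ colours provided that
$$\mu>\frac{(2\delta-1+\theta)(1+\theta)}{8\theta}.$$
For $\delta>1/2$, the right side equals $\mu(\delta)$ when $\theta=\sqrt{2\delta-1}$. For $\delta=1/2$, it tends to $1/8$ as $\theta\to0$.
\end{proof}

Taking $\delta=1/2$ and $\theta$ of order $n^{-1/2}$ in this construction gives a globally $(n/8+O(\sqrt n))$-bounded example. It would be interesting to know whether the bound in Theorem \ref{main} can be raised to $n/8+\Omega(\sqrt n)$. Our proof also needs $n$ to be very large, and it leaves the conjecture of Peng and Yan open for small $n$.

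\begin{thebibliography}{99}
\bibitem{AHP} E.~Aigner-Horev, D.~Hefetz and Y.~Person, Resilience of rainbow Hamilton cycles in pseudorandom graphs, arXiv:2609.26655.
\bibitem{AFR} M.~Albert, A.~Frieze and B.~Reed, Multicoloured Hamilton cycles, \emph{Electron. J. Combin.} 2 (1995), R10.
\bibitem{APS} N.~Alon, A.~Pokrovskiy and B.~Sudakov, Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles, \emph{Israel J. Math.} 222 (2017).
\bibitem{BPS} F.~Benzing, A.~Pokrovskiy and B.~Sudakov, Long directed rainbow cycles and rainbow spanning trees, arXiv:1711.03772.
\bibitem{CCHMP} D.~Chakraborti, M.~Christoph, Z.~Hunter, R.~Montgomery and T.~Petrov, Almost-full transversals in equi-$n$-squares, arXiv:2412.07733.
\bibitem{CKO} D.~Christofides, D.~K\"uhn and D.~Osthus, Edge-disjoint Hamilton cycles in graphs, \emph{J. Combin. Theory Ser. B} 102 (2012).
\bibitem{CP} M.~Coulson and G.~Perarnau, A rainbow Dirac's theorem, \emph{SIAM J. Discrete Math.} 34 (2020).
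\bibitem{Fre} D.~Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan, Dependent rounding and its applications to approximation algorithms, \emph{J. ACM} 53 (2006).
\bibitem{HT} G.~Hahn and C.~Thomassen, Path and cycle sub-Ramsey numbers and an edge-colouring conjecture, \emph{Discrete Math.} 62 (1986).
\bibitem{Hax} P.~Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001).
\bibitem{Hof} A.~Hoffman, Some recent applications of the theory of linear inequalities to extremal combinatorial analysis, \emph{Proc. Sympos. Appl. Math.} 10 (1960).
\bibitem{Kat} P.~Katerinis, Minimum degree of a graph and the existence of $k$-factors, \emph{Proc. Indian Acad. Sci. Math. Sci.} 94 (1985).
\bibitem{KMP} A.~Kathapurkar, P.~Morris and G.~Perarnau, A rainbow Dirac theorem for loose Hamilton cycles in hypergraphs, arXiv:2501.07644.
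\bibitem{KKKO} J.~Kim, D.~K\"uhn, A.~Kupavskii and D.~Osthus, Rainbow structures in locally bounded colourings of graphs, arXiv:1805.08424.
\bibitem{KLS} M.~Krivelevich, C.~Lee and B.~Sudakov, Robust Hamiltonicity of Dirac graphs, \emph{Trans. Amer. Math. Soc.} 366 (2014).
\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs, arXiv:1507.04472.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.
\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{PY} D.~Peng and Z.~Yan, Near rainbow Hamilton cycles in dense graphs, arXiv:2411.18743.
\end{thebibliography}
\end{document}
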